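# Depth, regularity, dimension and h-polynomial degree beyond Cameron–Walker graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hibi, Kanno, Kimura, Matsuda and Van Tuyl determined the quadruples (depth, reg, dim, deg h) of edge ideals of Cameron–Walker graphs on n vertices. We study the same problem for arbitrary connected graphs. We solve it exactly for all graphs whose top-degree Betti numbers do not cancel, a class containing every graph with deg h = dim. Without that hypothesis, we determine exactly which quadruples occur once n exceeds an explicit bound. The bound is linear in the dimension when reg ≤ deg h, and we prove that it must be exponential in general.

## 1. Introduction

Fix a field K. For a finite simple graph G on n vertices, let R = K[V(G)] and A_G = R/I(G). Write h_G for the h-polynomial of A_G, and put

$$a=\operatorname{depth}A_G,\qquad r=\operatorname{reg}A_G,\qquad d=\dim A_G,\qquad s=\deg h_G .$$

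We also write depth G, reg G and dim G. Throughout,

$$g=d-a,\qquad k=n-d-r .$$

Let T(n) be the set of quadruples (a,r,d,s) of connected graphs on n ≥ 3 vertices.

### Previous results

The main theorem of [1] (Theorem 4.4) determines the part of T(n) coming from Cameron–Walker graphs. All these graphs have s = d. For general graphs, the results I know concern projections or boundary cases of T(n).

- Higashitani, Kanno and Ueji [2] determined the pairs (a,d) for chordal graphs and for n ≤ 12.
- Kanno [3] determined all triples (a,r,d) for every n. This is the strongest previous result for general graphs.
- Hibi, Matsuda and Van Tuyl [4] showed that every pair (r,s) occurs for some n, and that r+s ≤ n. Equality is characterized in [5], and the pairs (r,s) for fixed n are studied in [6].
- Kumar, Kumar and Sarkar [7] showed that every pair (a,r), and every pair (a,s), occurs for some n.

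### New results

We treat all four invariants together. Let t be the largest j for which some Betti number β_{i,j}(A_G) is nonzero, and put

$$s^*=t-(n-d).$$

Since Σ(−1)^i β_{i,j} z^j = (1−z)^{n−d} h_G(z), we have s ≤ s\*. Equality holds exactly when Σ_i (−1)^i β_{i,t} ≠ 0, and we then call G **cancellation-free**. As shown in Section 2, this class contains all graphs with s = d, all Cohen–Macaulay graphs, and all graphs with r = 1.

Let L\*(n) be the set of quadruples (a,r,d,s) of positive integers with g ≥ 0 and k ≥ 0 such that:

- **(L1)** max(r, g+1) ≤ s ≤ min(d, r+g);
- **(L2)** d − s ≤ k(g+1);
- **(L3)** if k = 0, then a = r < d.

Let L(n) be obtained from L\*(n) by removing the quadruples that satisfy

- **(X)** k = 1, r is even, s = g+1, and s ∈ {r, d/2}.

**Theorem A.** Let n ≥ 3.

1. The quadruples (a,r,d,s\*) of all connected graphs on n vertices form exactly the set L\*(n).
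2. The quadruples (a,r,d,s) of cancellation-free connected graphs on n vertices form exactly the set L(n).
3. With no hypothesis on cancellation,
$$L(n)\subseteq\{(a,r,d,s)\in T(n): s\ge\max(r,g+1)\}\subseteq L(n+1).$$

For each quadruple with s ≥ max(r,g+1), part 3 decides membership in T(n) for all but at most one value of n. The set L(n) has order n⁴ elements, whereas the list in [1] has O(n³).

**Corollary.** Let n ≥ 3, and exclude the case n = 2r+1, a = 1, d = r with r even.

1. We have (a,r,d,d) ∈ T(n) if and only if 1 ≤ a ≤ r ≤ d and either n > d+r, or n = d+r and a = r < d.
2. If a connected graph on n vertices has invariants (a,r,d), then the largest value of deg h among all such graphs is min(d, r+d−a).

In the excluded case, (a,r,d,d) ∉ T(n).

The next theorem allows arbitrary cancellation. Call a quadruple of positive integers **admissible** if

$$a,r,s\le d,\qquad s\le r+g,\qquad\text{and } s=r+g\ \text{ whenever } r=1\text{ or }g=0 .$$

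For an admissible quadruple, put μ = min(s,g+1). Put E = 0 if r ≤ s, and otherwise put

$$E=\ell\cdot 2^{\,1+\lceil (r-s)/\ell\rceil},\qquad \ell=\min(s,\,g,\,r-s).$$

**Theorem B.** Every element of T(n) is admissible. Conversely, an admissible quadruple belongs to T(n) whenever

$$n\ \ge\ N:=d+\min(r,s)+\Big\lfloor\frac{d-s}{\mu}\Big\rfloor+2+3(g+1-\mu)+E .$$

Moreover, N ≤ 5d+E ≤ 5d+2^r. In particular, membership in T(n) is equivalent to admissibility if n ≥ 5d+2^r, or if r ≤ s and n ≥ 5d.

The exponential term cannot be avoided.

**Theorem C.** Let 1 ≤ a < d.

1. We have (a,d,d,1) ∈ T(n) if and only if n ≥ 2^d+d−1.
2. For 1 ≤ s ≤ d−a, the least n with (a,d,d,s) ∈ T(n) lies between (1/5)·s·2^{d/s} and 5·s·2^{d/s}.

Forgetting the last coordinate in Theorem A(1) recovers the classification of triples, which is due to Kanno [3]. I do not obtain an exact formula for the least n for every admissible quadruple.

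## 2. Standard tools

Let Ind G be the complex of independent sets of G. For an independent set F, let N(F) be its set of neighbours, N[F] = F ∪ N(F), and G_F = G − N[F]. Then Ind G_F is the link of F. For a vertex v we write G_v = G − N[v].

The number d is the largest size of an independent set, so a minimum vertex cover has n−d elements. The coefficient of z in h_G is also n−d. Under disjoint union, depth, regularity and dimension add, and h-polynomials multiply. Regularity does not increase on passing to an induced subgraph. A star with m leaves has depth 1, regularity 1, dimension m and h-polynomial 1+z(1−z)^{m−1}.

**The independence polynomial.** Put

$$P_G(y)=\sum_{S\in\operatorname{Ind}G}(y-1)^{|S|}.$$

The Hilbert series of A_G is P_G(1/(1−z)). Thus P_G has degree d, satisfies P_G(1) = 1, and vanishes at y = 0 to order exactly d−s.

**Deleting a vertex.** For a vertex v there is an exact sequence

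$$0\to A_{G_v}[v](-1)\to A_G\to A_{G-v}\to0. \tag{1}$$

It gives P_G = P_{G−v} + (y−1)P_{G_v}, and

$$\operatorname{depth}G\ge\min(\operatorname{depth}(G-v),\ \operatorname{depth}G_v+1), \tag{2}$$

$$\operatorname{reg}G\le\max(\operatorname{reg}(G-v),\ \operatorname{reg}G_v+1). \tag{3}$$

By (3), deleting a vertex lowers the regularity by at most one. Hence every vertex cover has at least r elements, and k ≥ 0.

**Local cohomology.** The dual of the minimal free resolution of A_G vanishes in degrees below −t. In degree −t it is nonzero, and its differential is zero by minimality. Local duality therefore shows that

$$s^*-d=t-n=\max\{j: H^i_{\mathfrak m}(A_G)_j\ne0\text{ for some }i\}. \tag{4}$$

This number is the a\*-invariant of A_G.

Call (F,j) a *homology pair* if F is independent and H̃_{j−1}(Ind G_F; K) ≠ 0. Hochster's formula [8, Theorem 5.3.8] says that the Hilbert series of H^i_𝔪(A_G) is

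$$\sum_{F\in\operatorname{Ind}G}\dim_K\widetilde H_{i-|F|-1}(\operatorname{Ind}G_F;K)\Big(\frac{z^{-1}}{1-z^{-1}}\Big)^{|F|}.$$

Consequently, with extrema taken over homology pairs,

$$a=\min(|F|+j),\qquad r=\max j,\qquad d-s^*=\min|F|. \tag{5}$$

Every homology pair has |F|+j ≤ d. So r ≤ d, and a graph of regularity r has at least 2r vertices. A maximal independent set M gives the pair (M,0), so |M| ≥ a. If d ≥ 2, then a = 1 exactly when Ind G is disconnected.

Suppose G has an edge. By (5), r ≤ s\* ≤ d. The projective dimension is p = n−a, and p+1 ≤ t ≤ p+r. Hence

$$\max(r,g+1)\le s^*\le\min(d,r+g). \tag{6}$$

In particular, s = d implies s = s\*. If r = 1 or g = 0, then (6) gives s\* = r+g, that is, t = p+r. In that case β_{p,t} is the only nonzero Betti number of degree t, so s = s\* = r+g.

**This proves that every element of T(n) is admissible.**

## 3. The main inequality

**Lemma 1.** If G has no isolated vertices, then every independent set F satisfies |F| ≤ (g+1)|N(F)|.

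*Proof.* Suppose not, and take an inclusion-minimal independent set J with |J| > (g+1)|N(J)|. Then J and N(J) are nonempty. Choose a maximal independent set M of G that meets N(J), and put

$$U=M\cap N(J),\qquad B=J\cap N(U).$$

Both sets are nonempty, and N(J∖B) ⊆ N(J)∖U. Minimality of J gives |J∖B| ≤ (g+1)(|N(J)|−|U|). Therefore |B| > (g+1)|U|.

The set B is disjoint from M, because each of its vertices has a neighbour in M. The set (M∖U) ∪ B is independent, because M∖U avoids N(J). Its size exceeds |M|+g|U| ≥ a+g = d, a contradiction. ∎

**Proposition 2.** Suppose G has no isolated vertices. Let C be a minimum vertex cover, and let (F,r) be a homology pair with r = reg G. Then

$$|C\cap N[F]|\le k\qquad\text{and}\qquad d-s^*\le|F|\le k(g+1).$$

*Proof.* By (5), reg G_F ≥ r. The set C∖N[F] is a vertex cover of G_F, so it has at least r elements. Since |C| = r+k, the first inequality follows.

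The sets N(F∖C) and F∩C are disjoint subsets of C∩N[F]. Lemma 1, applied to F∖C, gives

$$|F|\le(g+1)|N(F\setminus C)|+|F\cap C|\le k(g+1).$$

Finally, d−s\* ≤ |F| by (5). ∎

The next lemma handles k = 0. It is close to the description of the case r+s = n in [5], and we include a direct proof.

**Lemma 3.** Suppose H has a vertex cover C with |C| = reg H = r.

1. If H has 2r vertices, then H = rK₂, the union of r disjoint edges.
2. If H has no isolated vertices, then depth H = r and P_H(0) = (−1)^r.

*Proof.* Let v ∈ C. Since reg(H−v) ≤ r−1, inequality (3) gives reg H_v ≥ r−1. So the vertex cover C∖N[v] of H_v equals C∖{v}, and H_v satisfies the hypothesis with r−1 in place of r. In particular, C is independent.

Iterating, H − N[C∖{v}] has regularity 1, so it has an edge. That edge joins v to a vertex outside C whose only neighbour in H is v. We have shown:

(∗) C is an independent vertex cover, and each vertex of C is adjacent to a leaf outside C.

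Part 1 follows.

Property (∗) implies depth H ≥ |C|, by induction on |C| using (2). Indeed, H_v satisfies (∗) with C∖{v}, and H−v is the disjoint union of an isolated vertex and a graph satisfying (∗) with C∖{v}.

Now suppose H has no isolated vertices. Then C is a maximal independent set, so depth H = r. Grouping independent sets by their intersection with C gives

$$P_H(y)=\sum_{U\subseteq C}(y-1)^{|U|}\,y^{|V(H)\setminus(C\cup N(U))|}.$$

By (∗), the exponent of y is zero exactly when U = C. Hence P_H(0) = (−1)^r. ∎

## 4. Proof of Theorem A

### 4.1 Necessity of (L1)–(L3)

Let G be connected with n ≥ 3. By (6) and Proposition 2, the quadruple (a,r,d,s\*) satisfies (L1) and (L2). If k = 0, then Lemma 3 gives a = r and s = d. It also gives d > r, since G ≠ rK₂. Thus (a,r,d,s\*) ∈ L\*(n).

### 4.2 Constructions

To *attach a vertex over* W ⊆ V(H) means to add a new vertex adjacent to exactly the vertices outside W. For independent W this is the suspension of Hibi, Kanno and Matsuda [9].

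Suppose d′ = dim H[W] < d = dim H and reg H[W] < reg H. By (1)–(3), the new graph H′ has the same dimension and regularity as H, and

$$h_{H'}=h_H+z(1-z)^{d-1-d'}h_{H[W]},\qquad \operatorname{depth}H'\ge\min(\operatorname{depth}H,\ \operatorname{depth}H[W]+1). \tag{7}$$

When several vertices are attached successively over subsets of the original vertex set, the new vertices are pairwise adjacent.

**Lemma 4.** Let H have dimension d, regularity r ≥ 1, and depth at least a ≥ 1. Let 1 ≤ μ ≤ d−a+1 and q ≥ 1, and suppose H has at most qμ isolated vertices. Then one can add q vertices to obtain a connected graph G of dimension d and regularity r with

$$h_G=h_H+qz(1-z)^{\mu-1},\qquad s^*(G)\le\max(s^*(H),\mu),\qquad \operatorname{depth}G\ge a .$$

If μ = d−a+1, then depth G = a.

*Proof.* Take a maximum independent set I of H. It contains all isolated vertices. Choose W₁,…,W_q ⊆ I, each of size d−μ, such that the sets I∖W_i together cover the isolated vertices. Attach a vertex v_i over each W_i.

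The v_i form a clique and are adjacent to all of V(H)∖I. Every vertex of I now has a neighbour outside I. So G is connected.

The claims about dimension, regularity and h_G, and the lower bound on depth, follow from (7). The local cohomology of K[W_i,v_i](−1) has top degree μ−d, so (1) and (4) give the bound on s\*. Finally, W₁ ∪ {v₁} is a maximal independent set of size d−μ+1, which proves the last assertion. ∎

For r ≤ m ≤ d, let H(r,m,d) be a disjoint union of r stars with m leaves in total and d−m isolated vertices. It has d+r vertices, dimension d, regularity r and depth r+d−m. Its h-polynomial has degree m and leading coefficient (−1)^{m−r}. By (6), its value of s\* is m.

Now fix (a,r,d,s) ∈ L\*(n).

**Case k = 0.** Here a = r < d = s. Join one vertex to u₁,…,u_r, and attach d−1 further leaves to the u_i, at least one to each. This tree has n vertices. It contains an induced rK₂ and has the vertex cover {u₁,…,u_r}. So it has regularity r and dimension d. By Lemma 3, it has depth r and deg h = s\* = d.

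**Case k ≥ 1.** Apply Lemma 4 to H(r,s,d) with μ = g+1 and q = k. Its hypotheses follow from (L1) and (L2). We obtain a connected graph G on n vertices with invariants (a,r,d) and s\*(G) ≤ s.

If s > g+1, then deg h_G = s, and hence s\*(G) = s. If s = g+1, then s\*(G) = s by (6). **This completes the proof of part 1.**

When s = g+1, the coefficient of z^s in h_G is (−1)^{s−r} + k(−1)^{s−1}. It vanishes only if k = 1 and r is even.

Suppose that this happens and that (X) fails. By (L1) and (L2), s ≥ r and d ≤ 2s, and both inequalities are now strict. Apply Lemma 4 instead to H(r,s−1,d), with μ = s and q = 1. This is allowed because d−s+1 ≤ s. The resulting graph has n vertices, invariants (a,r,d), and deg h = s\* = s.

Thus every element of L(n) is realized by a cancellation-free connected graph.

### 4.3 The exceptional quadruples force cancellation

Let G be connected with k = 1, r even, and s\* = g+1 ∈ {r, d/2}. Put f = d−s\* = a−1. Since s ≤ s\*, the polynomial P_G is divisible by y^f. We show that it is divisible by y^{f+1}, so that s < s\*.

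Choose a homology pair (F,r). Proposition 2 and the bound |F|+r ≤ d give

$$f\le|F|\le\min(d-r,\ g+1).$$

By hypothesis, one of the two numbers on the right equals f. Hence |F| = f.

**Suppose f = 0.** Then a = 1, d = r ≥ 2 and n = 2r+1. The complex Ind G is disconnected, and one of its components has nonzero H̃_{r−1}. The subgraph induced on that component has regularity r, so it has at least 2r vertices, and thus exactly 2r. Its dimension is r, so it is rK₂ by Lemma 3. The remaining vertex is adjacent to all the others. Therefore P_G = (2y−1)^r + y − 1, which vanishes at 0.

**Suppose f > 0.** We first show that N(F) is a single vertex. Let C be a minimum vertex cover. Every edge meeting F meets C∩N[F]. By Proposition 2, C∩N[F] therefore consists of one vertex x, which lies on all these edges.

- If x ∉ F, then N(F) = {x}.
- If x ∈ F, then F = {x} and f = 1. The equality s\* = d/2 would give s\* = 1 < r, which is impossible. So s\* = r and n = 2r+2. Since G_F has at least 2r vertices, |N(F)| = 1.

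Write N(F) = {v}. Then G−v is G_F together with f isolated vertices, and G_v is an induced subgraph of G_F. Hence

$$P_G=y^fP_{G_F}+(y-1)P_{G_v}. \tag{8}$$

The graph G_F has regularity r and the vertex cover C∖{x} of size r. It has no isolated vertices, because Ind G_F is not acyclic. Lemma 3 gives P_{G_F}(0) = (−1)^r = 1.

By (8), y^f divides P_{G_v}. We claim that P_{G_v} = y^f.

- If s\* = d/2, then dim G_v ≤ dim G_F ≤ d−f = f. The claim follows because P_{G_v}(1) = 1.
- If s\* = r, then G_F has n−f−1 = 2r vertices, so G_F = rK₂. By connectedness, v has a neighbour on each of these r edges. Thus G_v is edgeless, and P_{G_v} = y^m for some m ≥ f. The graph G−v has depth r+f = d, so (2) gives f+1 = a ≥ min(d,m+1). Since d ≥ f+2, we get m = f.

Now (8) reads P_G = y^f(P_{G_F}+y−1), which is divisible by y^{f+1}. **This proves part 2.**

### 4.4 Part 3 and the Corollary

The first inclusion in part 3 follows from part 2.

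For the second, let a connected graph on n vertices have s ≥ max(r,g+1). Then (L1) holds, by (6) and s ≤ s\*. Also s\* ≤ r+g ≤ s+g, so Proposition 2 gives

$$d-s\le k(g+1)+g<(k+1)(g+1).$$

This is (L2) for n+1, and (L3) is vacuous for n+1. Condition (X) for n+1 would require k = 0. But then s = d > r by §4.1, so (X) fails. ∎

Part 1 of the Corollary is Theorem A(2) with s = d. For part 2, note that L\*(n) is preserved when s is increased to min(d,r+g). A quadruple with this value of s satisfies (X) only in the excluded case. ∎

## 5. Proof of Theorem B

Necessity was proved in Section 2. For sufficiency we use a gluing operation and two families of graphs with linear h-polynomial. The first family has large regularity and the second has small depth.

**Lemma 5.** Let G₁ have dimension d and at least one edge. Suppose J = V(G₁)∩V(G₂) is independent in G₁ and is a maximum independent set of G₂. Form G from G₁ ∪ G₂ by adding all edges between V(G₁)∖J and V(G₂)∖J. Then

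$$\dim G=d,\qquad \operatorname{reg}G=\max_i\operatorname{reg}G_i,\qquad h_G=h_{G_1}+(1-z)^{d-|J|}(h_{G_2}-1).$$

If min_i depth G_i < |J| or |J| = d, then depth G = min_i depth G_i. If G₁ is connected, so is G.

*Proof.* The complex Ind G is the union of Ind G₁ and Ind G₂, which meet in the simplex on J. This gives the dimension and an exact sequence

$$0\to A_G\to A_{G_1}\oplus A_{G_2}\to K[J]\to0 .$$

The sequence gives h_G and the upper bound on regularity. The lower bound holds because both G_i are induced subgraphs of G.

For j < |J| we obtain H^j_𝔪(A_G) ≅ H^j_𝔪(A_{G₁}) ⊕ H^j_𝔪(A_{G₂}), which gives the depth. Finally, every vertex outside G₁ is adjacent to all vertices of the nonempty set V(G₁)∖J. ∎

Taking G₂ = K₂ ⊔ (d−1)K₁ adds one vertex, adds z to the h-polynomial, and preserves a, r, d and s. Hence

$$T(n)\subseteq T(n+1). \tag{9}$$

Exponentially large graphs with regularity m and linear h-polynomial go back to [4]. We also need to control their depth.

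**Lemma 6.** For m ≥ 1 there is a graph B_m without isolated vertices that has dimension m, regularity m, depth at least m−1, and h-polynomial 1+(2^m−1)z.

*Proof.* Start with mK₂. For each 0 ≤ j ≤ m−2, attach 2^{m−1−j}−1 vertices over an induced copy of jK₂ ⊔ (m−2−j)K₁. These subgraphs are Cohen–Macaulay of dimension m−2 and have h-polynomial (1+z)^j.

By (7), the dimension, regularity and depth are as stated. Summing two geometric series, the h-polynomial is

$$(1+z)^m+z(1-z)\sum_{j=0}^{m-2}(2^{m-1-j}-1)(1+z)^j=1+(2^m-1)z .\qquad∎$$

**Lemma 7.** For w ≥ 1 there is a graph Γ_w with 4w+1 vertices, dimension w+1, depth 1, regularity at most 2, and h-polynomial 1+3wz.

*Proof.* Let Z be the graph on ℤ/(3w+1) in which two residues are adjacent when their circular distance exceeds w.

An independent set containing 0 lies in [−w,w]. Two integers in this interval are adjacent in Z exactly when they differ by more than w. So every nonempty independent set has the form {i} ∪ S with S ⊆ {i+1,…,i+w}, and all such sets are independent. The element i is unique because 2w < 3w+1. Thus

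$$P_Z=1+(3w+1)(y-1)y^w .$$

Obtain Γ_w by adding w pairwise nonadjacent vertices, each adjacent to all of Z. Then

$$P_{\Gamma_w}=P_Z+y^w-1=y^w\bigl(1+(3w+1)(y-1)\bigr).$$

This gives the dimension and the h-polynomial. The complex Ind Γ_w is disconnected, so the depth is 1.

For every vertex v, the graph Γ_w − N[v] is edgeless or is the complement of an interval graph. Complements of chordal graphs have regularity at most 1 by Fröberg's theorem [10]. Applying (3) inductively to the induced subgraphs of Γ_w gives reg Γ_w ≤ 2. ∎

Now let (a,r,d,s) be admissible.

**Step 1: regularity and degree.** If r ≤ s, let H = H(r,s,d).

If r > s, then g ≥ 1, so ℓ ≥ 1. Write r−s = ρ₁+⋯+ρ_ℓ with 1 ≤ ρ_i ≤ ⌈(r−s)/ℓ⌉, and let

$$H=B_{\rho_1+1}\sqcup\dots\sqcup B_{\rho_\ell+1}\sqcup(s-\ell)K_2\sqcup(d-r)K_1 .$$

This graph has depth at least d−ℓ ≥ a.

In both cases H has dimension d, regularity r, depth at least a, and deg h_H = s. It has at most d+min(r,s)+E vertices, of which at most d−s are isolated.

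**Step 2: connectedness.** Apply Lemma 4 with μ = min(s,g+1) and

$$q\in\{\lfloor(d-s)/\mu\rfloor+1,\ \lfloor(d-s)/\mu\rfloor+2\}.$$

Call the resulting connected graph G₁. We choose q in Step 4.

**Step 3: depth.** Put w = g+1−μ. If w = 0, then G₁ has depth a, and we let G = G₁.

If w > 0, then μ = s ≤ g, and admissibility gives r ≥ 2. The graph G₂ = Γ_w ⊔ (a−1)K₁ has depth a and dimension a+w = d−s+1. Identify a maximum independent set J of G₂ with an independent set of G₁, and apply Lemma 5. This adds 3w vertices. Since a < |J|, the resulting connected graph G has depth a, regularity r and dimension d.

**Step 4: the leading coefficient.** In both cases,

$$h_G=h_H+(q+3w)\,z(1-z)^{\mu-1}.$$

Since μ ≤ s = deg h_H, at least one of the two choices of q gives deg h_G = s. The graph G has at most N vertices, so (9) shows that (a,r,d,s) ∈ T(n) for every n ≥ N.

Finally, N−E ≤ d+s+(d−s)+2+3(d−1) < 5d. If r > s, then ⌈(r−s)/ℓ⌉ ≤ r−s ≤ r−ℓ, so E ≤ 2ℓ·2^{r−ℓ} ≤ 2^r. ∎

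## 6. Proof of Theorem C

We use a known property of flag complexes (compare Meshulam [11]).

**Lemma 8.** If reg G = dim G = d, then G has at least 2^d independent sets of size d.

*Proof.* By (5), Ind G has a nonzero reduced (d−1)-cycle. We show by induction on j that if dim H ≤ j, then every nonzero reduced (j−1)-cycle of Ind H has at least 2^j faces in its support. This is clear for j = 0.

For j ≥ 1, the support contains at least two faces. Their union has more than j elements, so it contains an edge uv of H. The faces of the support containing u yield a nonzero (j−2)-cycle of Ind H_u, and dim H_u ≤ j−1. So there are at least 2^{j−1} such faces. The same holds for v, and no face contains both u and v. ∎

**Part 1.** The number of independent sets of size d is h_G(1). If s = 1, this equals 1+n−d. Lemma 8 then gives n ≥ 2^d+d−1.

For the converse, modify the construction of B_d. It attaches 2^{d−1}−1 ≥ 2^{g−1} vertices with j = 0. Replace 2^{g−1} of them by:

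- one vertex attached over an induced (a−1)K₁;
- for each 1 ≤ i ≤ g−1, exactly 2^{g−1−i} vertices attached over an induced K₂ ⊔ (d−2−i)K₁.

The h-polynomial is unchanged, by (7) and the telescoping identity

$$(1-z)^g+(1+z)\sum_{i=1}^{g-1}2^{g-1-i}(1-z)^i=2^{g-1}(1-z).$$

The graph has dimension and regularity d, and it has 2^d+d−1 vertices. Its depth is at least a by (7).

The vertex attached over (a−1)K₁ lies in a maximal independent set of size a, so the depth equals a. This vertex is adjacent to all other attached vertices and to an end of each original edge, so the graph is connected. Now apply (9).

**Part 2.** Suppose G realizes (a,d,d,s). Then P_G(1+x) = (1+x)^{d−s}Q(x), where Q has degree s. By Lemma 8, the leading coefficient of Q is at least 2^d.

The coefficients of P_G(1+x) count independent sets, so they are bounded by those of (1−x)^{−n}. Hence the coefficients of Q(x) = P_G(1+x)(1+x)^{−(d−s)} are bounded in absolute value by those of (1−x)^{−(n+d−s)}. Using n ≥ 2d, we get

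$$2^d\le\binom{n+d-1}{s}\le\Big(\frac{e(n+d)}{s}\Big)^s\le\Big(\frac{5n}{s}\Big)^s .$$

This is the lower bound.

For the upper bound, the quadruple is admissible, and ℓ = min(s,d−s). So E equals s·2^{⌈d/s⌉} if ℓ = s, and equals 4(d−s) ≤ 4s otherwise. In both cases E ≤ 2s·2^{d/s}. Since 5x ≤ 3·2^x for all real x, we also have 5d ≤ 3s·2^{d/s}. Theorem B now gives N ≤ 5s·2^{d/s}. ∎
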